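# Tomita's theorem by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short real-variable proof of Tomita's theorem for a von Neumann algebra with a cyclic and separating vector, including $JMJ=M'$. The inequality $h\le |h|$ gives a positivity property of $(1+\Delta)^{-1}$. Applied to matrices over $M$ and averaged, it becomes a positivity property of $\Delta^{it}J$. The Cauchy–Schwarz inequality turns this into commutation. The proof uses no complex analysis, no boundedness lemma for the resolvent, no operator-valued integral transform, and no inversion or uniqueness theorem for any transform.

## 1. Introduction

Let $M$ be a von Neumann algebra on a Hilbert space $H$. Let $\Omega$ be cyclic and separating, so that $M\Omega$ and $M'\Omega$ are dense. Let $S=J\Delta^{1/2}$ be the polar decomposition of the closure of $S_0\colon x\Omega\mapsto x^*\Omega$, $x\in M$.

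**Theorem (Tomita).** *We have $\Delta^{it}M\Delta^{-it}=M$ for all $t\in\mathbb R$, and $JMJ=M'$.*

The first assertion is the main theorem of Sorce's paper [9]. We prove both assertions, with no further assumption on $M$, $H$ or $\Delta$.

### Previous proofs

The first complete proof is Takesaki's [11]. Other proofs are due to van Daele [12], Zsidó [14], Rieffel and van Daele [7], Kadison [5], Woronowicz [13] and Sorce [9, 10]. Longo [6] gave an elementary proof for approximately finite-dimensional algebras.

The simplest general proof known to me is van Daele's, as streamlined in [7] and presented in [4, §2.1]. It has five steps.

- **(a)** Prove the *resolvent lemma*: for $b\in M'$ and a family of complex numbers $\lambda$, there are bounded operators $x_\lambda\in M$ with $(\Delta+\lambda)x_\lambda\Omega=b\Omega$. This uses weak compactness and Hahn–Banach separation.
- **(b)** Convert this vector equation into an operator equation relating $x_\lambda$ to $JbJ$.
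- **(c)** Solve that equation by contour integration, which expresses $x_\lambda$ as an integral transform of $t\mapsto\Delta^{it}Jb^*J\Delta^{-it}$.
- **(d)** Use injectivity of the transform to obtain $\Delta^{it}JM'J\Delta^{-it}\subset M$.
- **(e)** Show that $JMJ\subset M'$.

Sorce's proof starts from a quantitative form of (a). It continues with contour integrals, analytic continuation of operator-valued functions, the Phragmén–Lindelöf principle and Carlson's theorem. As described in [9], Woronowicz's proof avoids (a) but, like Zsidó's, uses operator-valued Mellin transforms.

### What is new

We dispense with steps (a)–(d). In their place we prove one scalar inequality for $V=\Delta^{it}J$ and small $|t|$:

$$
\sum_{j,k=1}^n\langle V b_j^*b_k\Omega,\;c_k^*c_j\Omega\rangle\ \ge\ 0
\qquad(n\ge1,\ \ b_j,c_j\in M').
\tag{P}
$$

This inequality is necessary for $VM'V^{-1}\subset M$, because that inclusion makes the sum equal to $\|\sum_k c_kVb_k\Omega\|^2$. By Cauchy–Schwarz it is also sufficient (Lemma 4).

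The new point is that (P) can be proved directly, using one orthogonal projection, finite matrices and an average of scalars (Lemmas 1–3). We never have to construct a bounded operator from a vector. Nor do we conjugate an element of $M$ or $M'$ by an unbounded power of $\Delta$. I have not found this route in the literature. The origins of its individual ingredients are given in Section 4.

## 2. Preliminaries

We use the spectral theorem, the polar decomposition of closed operators, and $M''=M$. Inner products are linear in the first variable. The adjoint of an antilinear operator $T$ is defined by $\langle T\xi,\eta\rangle=\langle T^*\eta,\xi\rangle$.

We recall the usual formal properties of $S$. For $x\in M$ and $b\in M'$ we have $\langle x^*\Omega,b\Omega\rangle=\langle b^*\Omega,x\Omega\rangle$. Hence $S_0$ is closable, and $S^*=S_0^*$ maps $b\Omega$ to $b^*\Omega$. Since $S_0=S_0^{-1}$, also $S=S^{-1}$, so $\Delta=S^*S$ is injective and $J$ is antiunitary. Uniqueness of the polar decomposition in
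$$S=S^{-1}=J^{-1}(J\Delta^{-1/2}J^{-1})$$
gives $J^2=1$. From $S\Omega=S^*\Omega=\Omega$ we get $\Delta\Omega=J\Omega=\Omega$. Finally, $S=J\Delta^{1/2}$ and $S^*=\Delta^{1/2}J$ give

$$
\Delta^{1/2}x\Omega=Jx^*\Omega\quad(x\in M),\qquad
\Delta^{1/2}Jb\Omega=b^*\Omega\quad(b\in M').
\tag{1}
$$

Commutation can be tested on $\Omega$. If $A$ is $M$ or $M'$, and $X\in B(H)$, then

$$
Xa\Omega=aX\Omega\ \text{ for all }a\in A\quad\Longrightarrow\quad X\in A'.
\tag{2}
$$

Indeed, $Xa\,d\Omega=ad\,X\Omega=aX\,d\Omega$ for $a,d\in A$, and $A\Omega$ is dense.

## 3. The proof

### Step 1. Absolute values

**Lemma 1.** *If $b,c\in M'$ are positive, then $\langle(1+\Delta)^{-1}b\Omega,c\Omega\rangle\ge0$.*

*Proof.* Let $K$ be the closure of the real subspace $\{h\Omega: h=h^*\in M\}$. Let $\xi$ be the orthogonal projection of $b\Omega$ onto $K$ for the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$.

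Let $h=h^*\in M$. Since $h$ commutes with $b$, the number $\langle b\Omega,h\Omega\rangle$ is real, and it is nonnegative if $h\ge0$. In particular,

$$
\operatorname{Re}\langle\xi,h\Omega\rangle=\langle b\Omega,h\Omega\rangle .
\tag{3}
$$

Replacing $h$ by $|h|$ does not decrease this number and does not change $\|h\Omega\|$. Therefore
$$\|\xi-|h|\Omega\|\le\|\xi-h\Omega\|.$$
The right side can be made arbitrarily small. So $\xi$ is a limit of vectors $|h|\Omega$, and hence $\langle\xi,c\Omega\rangle\ge0$.

It remains to identify $\xi$. By (3), the identity
$$\langle x^*\Omega,\xi\rangle=\langle 2b\Omega-\xi,\;x\Omega\rangle$$
holds for self-adjoint $x\in M$. Both sides are antilinear in $x$, so it holds for all $x\in M$. This says that $\xi\in\operatorname{dom}S^*$ and $S^*\xi=2b\Omega-\xi$. Also $\xi\in\operatorname{dom}S$ and $S\xi=\xi$, because $\xi\in K$ and $S$ is closed. Thus $\xi\in\operatorname{dom}\Delta$ and $\xi=2(1+\Delta)^{-1}b\Omega$. ∎

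### Step 2. Matrices

Put
$$L=\log\Delta,\qquad f(s)=\frac1{e^{s/2}+e^{-s/2}}\quad(s\in\mathbb R).$$

**Lemma 2.** *For any finite family of triples $(s_j,b_j,c_j)\in\mathbb R\times M'\times M'$,*
$$\sum_{j,k}\langle f(L+s_j-s_k)\,Jb_j^*b_k\Omega,\;c_k^*c_j\Omega\rangle\ge0 .$$

*Proof.* Let $n$ be the number of triples, and put $w_j=e^{s_j/2}$. On $H\otimes\mathbb C^n\otimes\mathbb C^n$ consider
$$\widetilde M=M\otimes M_n(\mathbb C)\otimes1,\qquad \widetilde\Omega=\sum_j w_j\,\Omega\otimes e_j\otimes e_j .$$
Write vectors $\sum\xi_{jk}\otimes e_j\otimes e_k$ as matrices $(\xi_{jk})$. For $x=(x_{jk})\in\widetilde M$ and $y=(y_{jk})\in M'\otimes1\otimes M_n(\mathbb C)\subset\widetilde M'$, we have
$$(x\widetilde\Omega)_{jk}=w_k\,x_{jk}\Omega,\qquad (y\widetilde\Omega)_{jk}=w_j\,y_{kj}\Omega .$$
So $\widetilde\Omega$ is cyclic and separating for $\widetilde M$.

The map $x\widetilde\Omega\mapsto x^*\widetilde\Omega$ applies $(w_j/w_k)S_0$ to the $(j,k)$ entry and then transposes the matrix. Transposition is unitary, and closures and adjoints of finite direct sums are taken entrywise. Hence the modular operator of $(\widetilde M,\widetilde\Omega)$ acts on the $(j,k)$ entry as $(w_j/w_k)^2\Delta$.

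Apply Lemma 1 to $(\widetilde M,\widetilde\Omega)$ and the positive matrices $(b_j^*b_k)$ and $(w_j^{-1}w_k^{-1}c_j^*c_k)$ in $\widetilde M'$. This gives
$$\sum_{j,k}\big\langle e^{(s_j-s_k)/2}\,(1+e^{s_j-s_k}\Delta)^{-1}\,b_k^*b_j\Omega,\;c_k^*c_j\Omega\big\rangle\ge0 .$$
Now substitute $b_k^*b_j\Omega=\Delta^{1/2}Jb_j^*b_k\Omega$ from (1), and use the identity $e^{s/2}(1+e^s\lambda)^{-1}\lambda^{1/2}=f(\log\lambda+s)$ for $\lambda>0$. ∎

### Step 3. Averaging

The function $f$ is positive, even and integrable. So $\hat f(t)=\int e^{-its}f(s)\,ds$ is real and continuous, and $\hat f(0)>0$. Fix $\delta>0$ such that $\hat f>0$ on $[-\delta,\delta]$.

**Lemma 3.** *If $|t|\le\delta$, then $V=\Delta^{it}J$ satisfies* (P).

*Proof.* Fix $b_j,c_j\in M'$ for $1\le j\le n$. Let $E$ be the spectral measure of $L$. Define a finite complex measure $\mu$ and a function $g$ on $\mathbb R$ by
$$\mu(\cdot)=\sum_{j,k}\langle E(\cdot)Jb_j^*b_k\Omega,\;c_k^*c_j\Omega\rangle,\qquad g(s)=\int f(r+s)\,d\mu(r).$$
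The sum in (P) equals $\int e^{itr}\,d\mu(r)$. The function $g$ is continuous by dominated convergence. By Fubini's theorem it is integrable, and

$$
\int e^{-its}g(s)\,ds=\hat f(t)\int e^{itr}\,d\mu(r).
\tag{4}
$$

So it suffices to show that the left side of (4) is nonnegative.

Given $s_1,\dots,s_m\in\mathbb R$, apply Lemma 2 to the $mn$ triples $(s_p,\,b_j,\,e^{its_p}c_j)$. The result is
$$\sum_{p,q=1}^m e^{-it(s_p-s_q)}g(s_p-s_q)\ge0 .$$
Take $s_p=pT/m$ with $T>0$, multiply by $T/m^2$, and let $m\to\infty$. These Riemann sums give
$$0\le\frac1T\int_0^T\!\!\int_0^T e^{-it(u-v)}g(u-v)\,du\,dv=\int_{-T}^{T}\Big(1-\frac{|s|}T\Big)e^{-its}g(s)\,ds .$$
As $T\to\infty$, the last integral tends to the left side of (4). ∎

### Step 4. Cauchy–Schwarz

**Lemma 4.** *If an antiunitary $V$ fixes $\Omega$ and satisfies* (P), *then $VM'V^{-1}\subset M$.*

*Proof.* Take the complex vector space whose basis is the set of pairs $(b,c)\in M'\times M'$. Define a sesquilinear form $Q$ on it by
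$$Q\big((b,c),(a,d)\big)=\langle c\,Va^*b\Omega,\;d\Omega\rangle .$$
Scalar coefficients can be absorbed into the $c_j$ in (P), so $Q$ is positive semidefinite. Hence $Q$ is Hermitian and satisfies the Cauchy–Schwarz inequality for its seminorm $\|\cdot\|_Q$.

Since $V$ is antiunitary and fixes $\Omega$, we have $\langle Va^*a\Omega,\Omega\rangle=\|a\Omega\|^2=\|Va\Omega\|^2$. So the difference of the basis vectors $(a,1)$ and $(1,d)$ satisfies

$$
\|(a,1)-(1,d)\|_Q^2=\|Va\Omega\|^2-2\operatorname{Re}\langle Va\Omega,d\Omega\rangle+\|d\Omega\|^2=\|Va\Omega-d\Omega\|^2 .
\tag{5}
$$

Fix $a,b,c\in M'$ and put $X=VbV^{-1}$. Then, for $d\in M'$,
$$
\begin{aligned}
Q\big((a,1),(b,c)\big)&=\langle Vb^*a\Omega,c\Omega\rangle=\langle Va\Omega,\;Xc\Omega\rangle,\\
Q\big((1,d),(b,c)\big)&=\overline{Q\big((b,c),(1,d)\big)}=\langle d\Omega,\;cX\Omega\rangle .
\end{aligned}
$$
Let $d\Omega\to Va\Omega$, which is possible because $M'\Omega$ is dense. By (5) and Cauchy–Schwarz, the difference of the two lines tends to zero. Thus
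$$\langle Va\Omega,\;Xc\Omega-cX\Omega\rangle=0 .$$
The vectors $Va\Omega$ are dense, so $Xc\Omega=cX\Omega$ for all $c\in M'$. By (2), $X\in M''=M$. ∎

### Proof of the theorem

Lemmas 3 and 4 give

$$
\Delta^{it}\,JM'J\,\Delta^{-it}\subset M\qquad(|t|\le\delta).
\tag{6}
$$

In particular, $N:=JM'J$ is contained in $M$.

For the reverse inclusion, let $a\in M$ and put $y=JaJ$, which commutes with $N$. Write $\omega(X)=\langle X\Omega,\Omega\rangle$ for $X\in B(H)$. For every $x\in M$, (1) gives
$$\omega(yx)=\langle x\Omega,\Delta^{1/2}a\Omega\rangle=\langle\Delta^{1/2}x\Omega,a\Omega\rangle=\langle Ja\Omega,x^*\Omega\rangle=\omega(xy).$$
For $z\in N\subset M$, apply this with $zx$ in place of $x$:
$$\omega(zyx)=\omega(yzx)=\omega(zxy).$$
Since $N^*\Omega=JM'\Omega$ is dense, $yx\Omega=xy\Omega$. By (2), $y\in M'$, that is, $a\in N$. Hence $N=M$, or equivalently $JMJ=M'$.

Now (6) reads $\Delta^{it}M\Delta^{-it}\subset M$ for $|t|\le\delta$. Iterating gives this inclusion for every real $t$. Applying it to $-t$ gives equality. ∎

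## 4. Sources of the ingredients

- Projecting onto the real subspace $K$ is the starting point of Rieffel and van Daele [7]. The closing argument, which passes from $JM'J\subset M$ to equality, is a version of theirs.
- The statement of Lemma 1 also follows from Sakai's linear Radon–Nikodym theorem [8], which produces a bounded operator. We need only positivity, and so can use the simpler device of replacing $h$ by $|h|$, familiar from the theory of Dirichlet forms [1].
- The weighted matrices in Lemma 2 are an $n\times n$ instance of Connes' $2\times2$ matrix trick [3].
- The function $f$ already occurs in van Daele's proof [12]. The average in Lemma 3 is the classical proof that a continuous, integrable, positive definite function has a nonnegative Fourier transform. We never need to compute $\hat f$.
- Lemma 4 is modelled on the fact that equality in the Schwarz inequality for a unital completely positive map forces multiplicativity [2].

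These references record the origin of ideas. None of their results is assumed in the proof.

## References

1. A. Beurling and J. Deny, *Espaces de Dirichlet. I. Le cas élémentaire*, Acta Math. 99 (1958).
2. M.-D. Choi, *A Schwarz inequality for positive linear maps on C\*-algebras*, Illinois J. Math. 18 (1974).
3. A. Connes, *Une classification des facteurs de type III*, Ann. Sci. École Norm. Sup. (4) 6 (1973).
4. F. Hiai, *Concise lectures on selected topics of von Neumann algebras*, arXiv:2004.02383.
5. R. V. Kadison, *Similarity of operator algebras*, Acta Math. 141 (1978).
6. R. Longo, *A simple proof of the existence of modular automorphisms in approximately finite dimensional von Neumann algebras*, Pacific J. Math. 75 (1978).
7. M. A. Rieffel and A. van Daele, *A bounded operator approach to Tomita–Takesaki theory*, Pacific J. Math. 69 (1977).
8. S. Sakai, *C\*-algebras and W\*-algebras*, Springer, 1971.
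9. J. Sorce, *A short proof of Tomita's theorem*, arXiv:2309.16762.
10. J. Sorce, *An intuitive construction of modular flow*, arXiv:2309.16766.
11. M. Takesaki, *Tomita's theory of modular Hilbert algebras and its applications*, Lecture Notes in Math. 128, Springer, 1970.
12. A. van Daele, *A new approach to the Tomita–Takesaki theory of generalized Hilbert algebras*, J. Funct. Anal. 15 (1974).
13. S. L. Woronowicz, *Operator systems and their application to the Tomita–Takesaki theory*, J. Operator Theory 2 (1979).
14. L. Zsidó, *A proof of Tomita's fundamental theorem in the theory of standard von Neumann algebras*, Rev. Roumaine Math. Pures Appl. 20 (1975).
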